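\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[margin=2.7cm]{geometry}
\newcommand\g{{\mathfrak g}}
\renewcommand\k{{\mathfrak k}}
\renewcommand\t{{\mathfrak t}}
\renewcommand\a{{\mathfrak a}}
\newcommand\lfr{{\mathfrak l}}
\newcommand\C{{\mathbb C}}
\newcommand\R{{\mathbb R}}
\newcommand\HH{{\mathbb H}}
\newcommand\Ss{{\mathcal S}}
\newcommand\E{{\mathcal E}}
\newcommand\LL{{\mathcal L}}
\newcommand\bw{{\mathbf w}}
\newcommand\bg{{\mathbf g}}
\newcommand\Ad{\operatorname{Ad}}
\newcommand\ad{\operatorname{ad}}
\newcommand\Hess{\operatorname{Hess}}
\newcommand\dist{\operatorname{dist}}
\newcommand\quo{/\!/}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Lem}[Thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[Thm]{Definition}
\newtheorem{Conj}[Thm]{Conjecture}
\numberwithin{equation}{section}
\title{A convexity theorem for complete hyperk\"ahler manifolds}
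\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\begin{abstract}
We prove an analog of Kirwan's convexity theorem for tri-Hamiltonian
actions of compact connected groups on complete hyperk\"ahler manifolds.
The invariant moment map is defined by means of Nahm's equations. If the
complex moment map is submersive at some point, we show that the
invariant moment map, lifted to the quotient by Knop's little Weyl
group, is surjective and open and has connected fibers. No properness,
algebraicity, finite topological type or growth condition is assumed.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
Let $K$ be a compact connected Lie group with maximal torus $T$, Weyl
group $W$ and complexification $G$. The invariant moment map of a
compact connected Hamiltonian $K$-manifold is its moment map followed by
the projection $\k\to\t/W$. By theorems of Kirwan \cite{Kirwan} and Knop
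\cite{Knop_convex},
\begin{itemize}
\item[(a)] its image is a convex polytope;
\item[(b)] its fibers are connected;
\item[(c)] it is open as a map to its image.
\end{itemize}

Knop and Losev asked what these properties become in complex symplectic
geometry, and which spaces have them \cite{Knop1,Knop_conn,L1,L2}. In
their theory $W$ is replaced by the little Weyl group of the action, and
convexity is replaced by surjectivity. For affine Hamiltonian
$G$-varieties Losev proved (c) in general \cite{L2}, and (a) in the
presence of a contracting $\C^\times$-action \cite{L1}. Knop proved (b)
for cotangent bundles \cite{Knop_conn}. Some hypothesis at infinity is
needed, see \cite[Subsection 5.4]{L2}.

A natural substitute for compactness is a complete hyperk\"ahler metric.
So let $(M,g,I_1,I_2,I_3)$ be a complete connected hyperk\"ahler manifold
with a tri-Hamiltonian action of $K$ and moment map
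$\mu=(\mu_1,\mu_2,\mu_3):M\to\k^3$. If $K$ is a torus of dimension
$\frac14\dim M$ acting effectively, then $\mu$ is surjective and open and
has connected fibers. This comes from the classification of such
manifolds by Bielawski \cite{Biel_toric}, Swann \cite{Swann} and
Dancer--Swann \cite{DS}. For nonabelian $K$, Dancer and Swann showed that
$\mu$ may fail to be surjective and may have disconnected fibers.

Our goal is to show that the three properties are recovered by passing to
an invariant moment map. To define it, consider Nahm's equations
\begin{equation}\label{eq:Nahm}
\dot B_1=[B_2,B_3],\qquad \dot B_2=[B_3,B_1],\qquad \dot B_3=[B_1,B_2].
\end{equation}
Let $\Ss\subset\k^3$ be the set of initial values $B$ whose solution
$B(t)$ exists for all $t\geqslant0$. Such a solution converges to a
commuting triple $B(\infty)$, whose conjugacy class is a point of
$\t^3/W$. We put
$$\widehat M=\mu^{-1}(\Ss),\qquad
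\Psi:\widehat M\to\t^3/W,\quad x\mapsto[\mu(x)(\infty)],$$
and call $\Psi$ the {\it hyperk\"ahler invariant moment map}. The subsets
$\Ss_\tau=\{B\in\Ss\mid B(\infty)\in K\tau\}$ are the hyperk\"ahler models
of the fibers of $\g\to\g\quo G$ constructed by Kronheimer, Biquard and
Kovalev \cite{Kron,Biq,Kov}. The space $\Psi^{-1}(\tau)/K$ is the
hyperk\"ahler quotient of $M\times\Ss_\tau$ by $K$, that is, the reduction
of $M$ at $\tau$. It is not clear a priori that $\widehat M$ is nonempty.

The action of $K$ extends to an $I_1$-holomorphic action of $G$
(Lemma \ref{Lem:complexify}), with moment map $\mu_\C=\mu_2+i\mu_3$. We
may rotate the triple $(I_1,I_2,I_3)$, and we refer to this as a choice of
complex structure. The map $\Psi$ does not depend on that choice.

\begin{defi}
The action has {\it maximal rank} if, for some complex structure,
$\mu_\C$ is a submersion at some point. Equivalently, some point has a
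finite stabilizer in $G$.
\end{defi}

This is the condition $m_G(X)=\dim G$ of \cite{L2}. Assume it, and put
$X_T=\mu_\C^{-1}(\t_\C^{reg})$. Then $G*_{N_G(T_\C)}X_T$ is the complement
of a proper analytic subset of $M$. So $W$ permutes the components of $X_T$
transitively. The stabilizer $W_M$ of a component $X_T^1$ is the little
Weyl group of \cite{Knop1,L1}. By the Riemann extension theorem,
$\mu_\C|_{X_T^1}$ gives a $G$-invariant holomorphic map
$\widehat\psi:M\to\t_\C/W_M$. It lifts the composition
$\psi:M\to\g\to\t_\C/W$.

\begin{Thm}\label{Thm:main}
Let $K$ act on a complete connected hyperk\"ahler manifold $M$, the action
being tri-Hamiltonian and of maximal rank. Then it has maximal rank in
every complex structure, and $W_M$ does not depend, up to conjugacy, on
the complex structure. The map $\Psi$ lifts to a continuous $K$-invariant
map $\widehat\Psi:\widehat M\to\t^3/W_M$ such that
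\begin{itemize}
\item[(a)] $\widehat\Psi$ is surjective;
\item[(b)] all fibers of $\widehat\Psi$ are connected;
\item[(c)] $\widehat\Psi$ is open.
\end{itemize}
\end{Thm}

Thus the reduction of $M$ at any $\tau\in\t^3$, regular or not, has exactly
$|W_M\backslash W/W_\tau|$ connected components. For example, the
reduction along the nilpotent cone $\Ss_0$ is nonempty and connected.
The group $W_M$ cannot be avoided: it is $W$ for $T^*G$, and trivial for
$Sp(1)$ acting on $\HH^2$. Completeness is essential already for the
circle acting on $\HH\setminus\{0\}$.

\begin{Cor}\label{Cor:complex}
Under the same assumptions, $\widehat\psi:M\to\t_\C/W_M$ is surjective in
every complex structure. Its fibers are connected outside the images of
countably many affine hyperplanes.
\end{Cor}

The next corollary needs no assumption on the rank. Its conclusion was
obtained for conical varieties in \cite[Theorem 1.2.7]{L1}. We use the
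notation of \cite[Subsection 2.4]{L2}.

\begin{Cor}\label{Cor:affine}
Let $X$ be an irreducible affine Hamiltonian $G$-variety. Suppose that, as
a holomorphic Hamiltonian manifold, $X$ comes from a complete
tri-Hamiltonian hyperk\"ahler $K$-manifold. Then
$\widehat\psi_{G,X}:X\to\a_{G,X}/W_{G,X}$ is surjective, and
$\C[\a_{G,X}]^{W_{G,X}}$ is the integral closure of the image of
$\C[\g]^G$ in $\C[X]^G$.
\end{Cor}

As in the compact case, the proof goes through a cross-section with an
action of $T$. Ours carries the renormalized metric introduced by
Bielawski \cite{Biel_GM}. It is a version of the regular part of the
hyperk\"ahler implosion of Dancer, Kirwan and Swann \cite{DKS}; see
\cite{DKR} for an approach by Nahm's equations and \cite{CM} for the recent
construction for all semisimple groups. We construct the part we need
directly. The cross-section is in general incomplete, and its moment map
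need not be proper. We deal with this by a maximum principle and a
quaternionic analog of Oka's lemma on the distance to the boundary. Both
rest on the vanishing of the curvature summed over a quaternionic line.
Such sums are used for Laplacian comparison in \cite{KLZ}, and the
corresponding plurisubharmonic functions are studied in \cite{AV}.

The paper is organized as follows. Section \ref{S:prelim} collects facts on
hyperk\"ahler manifolds and Nahm's equations. Section \ref{S:cross}
constructs the cross-section. Section \ref{S:line} contains the two main
estimates, and Section \ref{S:proof} deduces the results stated above.
Section \ref{S:open} lists what remains open, and Section
\ref{S:notation} lists the notation.

\section{Preliminaries}\label{S:prelim}
In Subsection \ref{SS:hk} we prove a comparison lemma and complexify the
action. Subsection \ref{SS:Nahm} gives estimates for \eqref{eq:Nahm} that
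are uniform near singular limits. In Subsection \ref{SS:Kron} we recall
the relation between Nahm's equations and adjoint orbits.

\subsection{Hyperk\"ahler manifolds}\label{SS:hk}
Moment maps are equivariant and normalized by
$\nabla\langle\mu_j,\xi\rangle=I_j\xi_*$. Put $I_0=1$. For a tangent vector
$w$ and a function $f$ set
$$L_wf=\sum_{j=0}^3\Hess f(I_jw,I_jw),\qquad
\Gamma_wf=\sum_{j=0}^3df(I_jw)^2.$$
The energy of a path $\gamma:[0,1]\to M$ is $\int_0^1|\dot\gamma|^2dt$.

\begin{Lem}\label{Lem:comp}
The following holds on any hyperk\"ahler manifold.
\begin{enumerate}
\item Let $Y_0,Y_1$ be parallel fields along a geodesic $\gamma$, and let
$\E_j(\epsilon)$ be the energy of
$t\mapsto\exp(\epsilon I_j(Y_0+tY_1))$. Then
$\E_j'(0)=2g(\dot\gamma,I_jY_1)$ and $\sum_{j=0}^3\E_j''(0)=8|Y_1|^2$.
\item Let $X$ be a triholomorphic Killing field with moment map $y$. Then
$L_w|X|^{-2}\leqslant0$ where $X\neq0$. For a function $f$ on $\R^3$,
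$$L_wf(y)=(\Gamma_wy_1)\,(\nabla^2f)(y),\qquad
\Gamma_wf(y)=(\Gamma_wy_1)\,|\nabla f|^2(y),$$
where $\nabla^2$ is the Euclidean Laplacian.
\end{enumerate}
\end{Lem}
\begin{proof}
In the K\"ahler identity
$R(w,z,z,w)+R(I_1w,z,z,I_1w)=R(w,I_1w,I_1z,z)$ the right side changes sign
when $w$ is replaced by $I_2w$. Hence $\sum_jR(I_jw,z,z,I_jw)=0$, and
assertion 1 follows from the variation formulas.

The operator $\nabla X$ commutes with all $I_j$. This gives $L_wy_j=0$,
whence the formulas for $f(y)$. Killing's identity gives
$L_w|X|^2=8|\nabla_wX|^2$, and Bessel's inequality gives
$\Gamma_w|X|^2\leqslant4|X|^2|\nabla_wX|^2$. So $L_w|X|^{-2}\leqslant0$.
\end{proof}

The next argument is modelled on the three circle theorem of \cite{Liu}.

\begin{Lem}\label{Lem:complexify}
The action $K:M$ extends to an $I_1$-holomorphic action of $G$.
\end{Lem}
\begin{proof}
Let $X=\xi_*\not\equiv0$, let $r$ be the distance from a point, and let
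$C=\max_{r\leqslant1}|X|$. Fix $k>1$. If $|X|^{-2}-C^{-2}r^{-2k}$ is
negative somewhere on $\{r\geqslant1\}$, it has a minimum at a point with
$r>1$. There Lemma \ref{Lem:comp} provides a smooth majorant $\E$ of $r^2$,
touching it, with $L_w\E=8$ and $\Gamma_w\E=4r^2$ for the unit radial
vector $w$. Then $L_w(|X|^{-2}-C^{-2}\E^{-k})<0$ at a local minimum, which
is absurd.

So $|X|\leqslant Cr$ for $r\geqslant1$, and $I_1X$ is complete. By Palais'
theorem the action of $\g$ integrates to the universal covering of $G$. It
descends to $G$ because $\pi_1(K)=\pi_1(G)$.
\end{proof}

We also need the Gibbons--Hawking deformation, compare \cite{Swann}. Let
$X$ be as in Lemma \ref{Lem:comp} and nowhere zero on a manifold $P$. Put
$V=|X|^{-2}$ and $\eta=Vg(X,\cdot)$. Then
\begin{equation}\label{eq:GH}
g=g'+V^{-1}\eta^2+V|dy|^2,\qquad
\omega_1=\omega_1'+\eta\wedge dy_1+V\,dy_2\wedge dy_3,
\end{equation}
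and cyclically, where $g',\omega_j'$ are the parts along $(\HH X)^\perp$.
Let $f(y)$ be harmonic with $V+f>0$, and choose locally on $P/X$ a form
$\alpha$ with $d\alpha=-y^*(*df)$. Replacing $(V,\eta)$ by
$(V+f,\eta+\alpha)$ keeps the three forms closed. We get a new
hyperk\"ahler structure with the same moment map, and the metric of $P/X$
increases by $f|dy|^2$. Here and below we use Hitchin's lemma: an almost
hyperhermitian structure with closed $\omega_1,\omega_2,\omega_3$ is
hyperk\"ahler \cite[Lemma 6.8]{Hitchin}.

\subsection{Nahm's equations}\label{SS:Nahm}
The system \eqref{eq:Nahm} is the gradient flow of
$\phi(B)=\langle B_1,[B_2,B_3]\rangle$. Let $1,e_1,e_2,e_3$ be the standard
basis of $\HH$. Identify $\k$ and $\k^3$ with the real and the imaginary
part of $\k_\HH=\k\otimes\HH$, and put
$$D_Bu=\sum_{j=1}^3[u,B_j]e_j,\qquad u\in\k_\HH.$$
This operator is symmetric and commutes with left multiplication by $\HH$.
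For $\xi\in\k$ we have $D_B\xi=[\xi,B]$. For imaginary $u$, the imaginary
part of $D_Bu$ is $(\Hess\phi)u$, and the real part vanishes iff
$u\perp[\k,B]$. Along a solution we write $D=D_{B(t)}$. One checks that
\begin{equation}\label{eq:Weitz}
D^2-\dot D=Q:=-\sum_j(\ad B_j)^2\geqslant0.
\end{equation}
For $\tau\in\t^3$ let $\delta(\tau)$ be the minimum of $1$ and the numbers
$|\alpha(\tau)|$, where $\alpha$ runs over the roots. We call $\tau$
{\it regular} if $\delta(\tau)>0$.

\begin{Lem}\label{Lem:Nahm}
There are constants $C,c_0$, depending only on $\k$, with the following
properties.
\begin{enumerate}
\item $\Ss$ is closed, and $|B(t)-B(\infty)|\leqslant C/t$ for $B\in\Ss$.
In particular, $B\mapsto B(\infty)$ is continuous.
\item Let $\tau=B(\infty)\in\t^3$ be regular and $\delta=\delta(\tau)$. There
is $t_0\leqslant C/\delta$ such that
$|B(t)-\tau|\leqslant C\delta e^{-\delta(t-t_0)/C}$ for $t\geqslant t_0$.
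\item In this case every bounded solution of $\dot u=Du$ converges
exponentially to an element of $\t_\HH$, and
$$\int_0^\infty(|u|^2-|u(\infty)|^2)\,dt\geqslant
-\frac{c_0}{\delta}|u(\infty)|^2.$$
\end{enumerate}
\end{Lem}
\begin{proof}
We first prove $|\phi|^{2/3}\leqslant C|\nabla\phi|$ by induction on
$\dim\k$. We may assume that $\k$ is semisimple. By homogeneity it is
enough to work near a commuting triple $a\neq0$. Let $\lfr\subsetneq\k$ be
its centralizer. After a conjugation, $B=a+z+y$ with small $z\in\lfr^3$
and $y\in(\lfr^\perp)^3$, $y\perp[\k,a]$. Then
$\phi(B)=\phi(z)+O(|y|^2)$. The two components of $\nabla\phi(B)$ are
$\nabla\phi(z)+O(|y|^2)$ and $D_ay+O(|y|^2+|y||z|)$. By \eqref{eq:Weitz},
$D_a$ is invertible on $\lfr^\perp\otimes\HH$. So the inequality follows
from the one for $\lfr$.

Hence $\dot\phi\geqslant|\phi|^{4/3}/C$, and a solution blows up if $\phi$
ever becomes positive. Otherwise
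$\frac{d}{dt}|B|^2=6\phi\leqslant0$ and the solution is global. So $\Ss$ is
closed. On $\Ss$ we get $|\phi(B(t))|\leqslant Ct^{-3}$, and the length of
the trajectory after time $t$ is at most $C|\phi(B(t))|^{1/3}$. This proves
assertion 1.

Fix a small $\epsilon$. For $t\geqslant t_0=C/(\epsilon\delta)$ write
$B(t)=a+y$, where $a$ is a nearest commuting triple. Then
$|y|\leqslant\epsilon\delta$, the triple $a$ is conjugate to one with
$\delta(a)\geqslant\delta/2$, and $y$ is normal to the manifold of
commuting triples. Thus $\nabla\phi(B)=D_ay+\nabla\phi(y)$,
$\phi(B)=\frac12\langle D_ay,y\rangle+\phi(y)$ and
$|D_ay|\geqslant\delta|y|/2$. It follows that
$\delta|\phi|\leqslant C|\nabla\phi|^2$. Integrating as before gives
assertion 2.

The coefficients of $\dot u=Du$ converge exponentially and
$\ker D_\tau=\t_\HH$. This gives the first claim of assertion 3. Put
$\xi=u(\infty)$, $z=u-\xi$, and let $\|z\|$ be the norm in
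$L^2(t_0,\infty)$. We have
$\frac d{dt}\langle z,\xi\rangle=\langle u,(D-D_\tau)\xi\rangle$.
Integrating twice and using assertion 2, we get
$$\Big|\int_{t_0}^\infty\langle z,\xi\rangle dt\Big|\leqslant
C|\xi|\big(\delta^{-1}|\xi|+\delta^{-1/2}\|z\|\big).$$
Since $|u|^2-|\xi|^2=|z|^2+2\langle z,\xi\rangle$, the integral over
$[t_0,\infty)$ is at least $-C|\xi|^2/\delta$. The integral over $[0,t_0]$
is at least $-t_0|\xi|^2$.
\end{proof}

Put $n=\dim K/T$. The conjugates of regular triples form a nondegenerate
critical manifold of $\phi$, with normal Hessian of signature $(n,n)$. We
apply the stable manifold theorem for Morse--Bott flows
\cite[Appendix A]{AB}, together with Lemma \ref{Lem:Nahm}. It shows that
$$\Ss^\circ=\{B\in\Ss\mid B(\infty)\text{ is a regular element of }\t^3\}$$
is a submanifold of $\k^3$ of codimension $2n$. The limit is smooth on
$\Ss^\circ$, and $B(t)-B(\infty)$ decays exponentially, with its derivatives
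and locally uniformly. The tangent vectors to $\Ss^\circ$ are the
solutions of the linearized equations that have a limit in $\t^3$.

\subsection{Adjoint orbits}\label{SS:Kron}
We write a triple as $B=(B_1,B_\C)$, where $B_\C=B_2+iB_3$. Kronheimer's
theorem \cite{Kron} says the following. If $\tau_\C$ is regular, then
$\Ss_\tau$ is a hyperk\"ahler manifold and $B\mapsto B_\C$ is a
biholomorphism of $\Ss_\tau$ onto the adjoint orbit $G\tau_\C$. We denote
the inverse by $\eta\mapsto(\beta_\tau(\eta),\eta)$. The map $-\beta_\tau$
is the K\"ahler moment map of this orbit. Explicitly,
\begin{equation}\label{eq:beta}
-\frac d{dt}\Big|_{t=0}\langle\beta_\tau(\Ad(e^{it\xi})\eta),\xi\rangle
=\int_0^\infty\big(|\dot\chi|^2+|[\chi,B]|^2\big)dt,
\end{equation}
where $\chi$ is the bounded solution of $\ddot\chi=Q\chi$ with
$\chi(0)=\xi$. Indeed, $u=e_1(\dot\chi+D\chi)$ is a decaying solution of
$\dot u=Du$. Subtracting $\dot\chi'+D\chi'$, where $\chi'=\int_0^tu_0$,
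gives a tangent vector to $\Ss_\tau$ with initial value
$(\dot\chi(0),[i\xi,\eta])$.

We say that $\tau\in\t^3$ is {\it adapted} to the complex structure if every
root vanishing on $\tau_\C$ vanishes on $\tau_1$. For a given $\tau$ this
excludes finitely many choices of $I_1$. The following lemma is close to
the results of \cite{Biq,Kov}.

\begin{Lem}\label{Lem:beta}
Let $\tau$ be adapted, and let the semisimple part of $\eta\in\g$ lie in
$G\tau_\C$. There is a unique $\beta_\tau(\eta)\in\k$ with
$(\beta_\tau(\eta),\eta)\in\Ss_\tau$. It is continuous in the pair
$(\tau,\eta)$.
\end{Lem}
\begin{proof}
A solution with $B_\C=0$ is constant. So homogeneity and Lemma
\ref{Lem:Nahm} give
\begin{equation}\label{eq:bound}
|B|\leqslant C(|B_\C|+|B(\infty)|),\qquad B\in\Ss.
\end{equation}
Existence follows by approximating $\eta$ with regular semisimple
elements. Continuity will follow from \eqref{eq:bound} and uniqueness.

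For uniqueness we use Donaldson's convexity argument \cite{Don}. Given a
solution, solve $\dot h=iB_1h$, $h(0)=1$. Then $B_\C(t)=\Ad(h(t))\eta$. The
first equation in \eqref{eq:Nahm} says that the acceleration of the path
$Kh(t)$ in $K\backslash G$ is the gradient of the convex function
$\frac14|\Ad(h)\eta|^2$. So the distance between two such paths is convex
in $t$.

Since $\tau$ is adapted, there is a continuous $G$-equivariant map
$\vartheta$ that sends an element with semisimple part $\Ad(h')\tau_\C$ to
$\Ad(h')\tau_1$. We have
$\Ad(h(t))\vartheta(\eta)=\vartheta(B_\C(t))\to B_1(\infty)$. Hence the
speed of $Kh(t)e^{-it\vartheta(\eta)}$ tends to zero, and $Kh(t)$ is at
distance $o(t)$ from $Ke^{it\vartheta(\eta)}$. So the distance between two
of our paths is convex, sublinear and zero at $t=0$. Therefore it
vanishes.
\end{proof}

\section{The cross-section}\label{S:cross}
Put $N=\mu^{-1}(\Ss^\circ)$ and $\nu(x)=\mu(x)(\infty)$. The set
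$\nu^{-1}(\t^3)$ is closed in $M$, and $N$ is open in it. The group
$N_K(T)$ acts on $N$, and $K_x\subset T$ for $x\in N$. Let
$N^\circ\subset N$ consist of the points with finite $K_x$.

In Subsection \ref{SS:metric} we equip $N$ with hyperk\"ahler metrics, and
in Subsection \ref{SS:walls} we estimate them over compact subsets of
$M$. In Subsection \ref{SS:complex} we compare $N$ with $X_T$.

\subsection{Hyperk\"ahler structures on $N$}\label{SS:metric}
\begin{Prop}\label{Prop:N}
$N$ is a submanifold of $M$. For $b>0$, the open subset where
$b>c_0/\delta(\nu)$ has a hyperk\"ahler metric $g_b$, depending smoothly on
$b$, with the following properties.
\begin{enumerate}
\item The action of $T$ is tri-Hamiltonian with moment map $\nu$.
\item The map $N\to M/K$ does not increase lengths.
\item The orthogonal complement to a $T$-orbit does not depend on $b$. On
it, $g_{b'}=g_b+(b'-b)|d\nu|^2$.
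\end{enumerate}
\end{Prop}
\begin{proof}
Fix $x\in N$ and put $B=\mu(x)$, $\tau=\nu(x)$. For $\chi\in\k_\HH$ put
$\chi_*=\sum_{j=0}^3I_j(\chi_j)_*\in T_xM$. Let $p:T_xM\to\k_\HH$ be the
adjoint map. It is $\HH$-linear and its imaginary part is $d\mu$. We have
$p(\chi_*)=A\chi+D_B\chi$, where the operator $A\geqslant0$ on $\k$ is given
by $\langle A\xi,\xi\rangle=|\xi_*|^2$.

{\it Step 1.} We check that $\mu$ is transversal to $\Ss^\circ$. The
normal vectors to $\Ss^\circ$ are the initial values of the imaginary
solutions of $\dot v=-\operatorname{Im}Dv$ with $v(\infty)\in[\k,\tau]$.
Suppose that $v(0)$ is orthogonal to the image of $d\mu$, that is,
$v(0)_*=0$. For $\xi\in\k$ the function $\langle v,[\xi,B(t)]\rangle$ is
constant and vanishes at $t=0$. So $v(\infty)=0$ and $\dot v=-Dv$. By
\eqref{eq:Weitz}, $\ddot v=Qv$, so $|v|^2$ is convex. Since
$\dot v(0)=Av(0)$, it is also nondecreasing. Hence $v=0$, and $N$ is a
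submanifold of codimension $2n$.

{\it Step 2.} Consider pairs $\bw=(w,u)$, where $w\in T_xM$ and
$u:[0,\infty)\to\k_\HH$ converges exponentially, with its derivative, to an
element of $\t_\HH$. They form a left $\HH$-module with the invariant
quadratic form
$$\langle\bw,\bw\rangle_b=|w|^2+\int_0^\infty(|u|^2-|u(\infty)|^2)dt
+b|u(\infty)|^2.$$
Let $\chi(t)\in\k_\HH$ be exponentially asymptotic to
$\theta+(t-b)\theta'$, where $\theta,\theta'\in\t_\HH$. We call $\chi$
{\it normalized} if $\theta=0$. Put $\bg_\chi=(\chi(0)_*,\dot\chi+D\chi)$.
Integration by parts gives
\begin{equation}\label{eq:parts}
\langle\bw,\bg_\chi\rangle_b=\langle p(w)-u(0),\chi(0)\rangle
-\int_0^\infty\langle\dot u-Du,\chi\rangle dt
+\langle u(\infty),\theta\rangle.
\end{equation}
Let $E$ be the $\HH$-module of pairs with $p(w)=u(0)$ and $\dot u=Du$. By
Lemma \ref{Lem:Nahm}, $\langle\bw,\bw\rangle_b\geqslant|w|^2$ on $E$, so the
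form is positive definite there. The bounded solutions of $\dot u=Du$ have
codimension $2n$, whence $\dim E\geqslant\dim N$.

{\it Step 3.} Identify $T_xN$ with the space of pairs for which $u$ is
imaginary while $p(w)-u(0)$ and $\dot u-Du$ are real. The last two
expressions are also real for $\bg_\chi$ with real $\chi$, since they equal
\begin{equation}\label{eq:chi}
A\chi(0)-\dot\chi(0)\quad\text{and}\quad\ddot\chi-Q\chi.
\end{equation}
For $\bw\in E$ let $\chi$ be the normalized primitive of the real part
$u_0$. Then $\iota\bw:=\bw-\bg_\chi$ lies in $T_xN$. By \eqref{eq:parts},
$\bg_\chi\perp E$. So $\iota$ is injective, hence bijective. We transfer the
metric and the quaternionic structure from $E$ to $T_xN$. Assertion 2 holds
because $\chi(0)_*$ is tangent to $Kx$.

By \eqref{eq:parts}, $e_j\bg_\chi=\bg_{e_j\chi}$ is orthogonal to $T_xN$.
Hence
$\langle e_j\bw,\bw'\rangle_b=\langle e_j\iota\bw,\iota\bw'\rangle_b$. Thus
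the first fundamental $2$-form of our structure is
$$\omega_1|_N+\int_0^\infty\big(\langle dB_2(t)\wedge dB_3(t)\rangle
-\langle d\nu_2\wedge d\nu_3\rangle\big)dt
+b\,\langle d\nu_2\wedge d\nu_3\rangle,$$
and the other two are obtained cyclically. These forms are smooth and
closed, so the structure is hyperk\"ahler.

For $\theta\in\t$ the vector $\theta_*\in T_xN$ is the pair $\bg_\theta$.
Formula \eqref{eq:parts} with $\chi=e_j\theta$ gives assertion 1. With
$\chi=\theta$ it gives
\begin{equation}\label{eq:vert}
g_b(\iota\bw,\theta_*)=\langle u_0(\infty),\theta\rangle.
\end{equation}
When $u_0(\infty)=0$, the vector $\iota\bw$ does not depend on $b$, and
$u(\infty)=d\nu(\iota\bw)$. This gives assertion 3.
\end{proof}

In particular, $\nu$ is a submersion on $N^\circ$. The {\it horizontal lift}
of $\sigma\in\t^3$ is the shortest vector that $d\nu$ maps to $\sigma$. It
does not depend on $b$.

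\subsection{An estimate near the walls}\label{SS:walls}
A {\it flat} with normal $\theta\in\t\setminus\{0\}$ is a subset
$\{\tau\in\t^3\mid\langle\tau,\theta\rangle=\kappa\}$, where
$\kappa\in\R^3$. It has codimension 3.

\begin{Prop}\label{Prop:walls}
Let $O\subset M$ be compact and $K$-stable. There are a constant $C$ and a
finite set of flats, containing the flats $\alpha(\tau)=0$, with the
following property. Let $z\in N\cap O$, and let $\Delta$ be the minimum of
$1$ and the distance from $\nu(z)$ to these flats. If $\Delta>0$, then
$z\in N^\circ$, and the horizontal lift of a unit vector has squared
$g_b$-length at most $b+C/\Delta$.
\end{Prop}
\begin{proof}
{\it Step 1.} Let $x\in O$, and let $\xi\in\k_x$ be a unit vector. Let
$\Pi$ be the nearest point projection onto the orbit $K\xi$. For $(z,\chi)$
close to $(x,\xi)$ we have
\begin{equation}\label{eq:fix}
|\langle\mu(z),\Pi\chi\rangle-\langle\mu(x),\xi\rangle|
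\leqslant C|\chi_*(z)|^2.
\end{equation}
Indeed, after a small conjugation $\Pi\chi=\xi$, and so $[\chi,\xi]=0$. Then
$\chi_*$ is tangent to the zero set $M^\xi$ of $\xi_*$, and its normal
derivative is invertible near $x$. Hence
$\dist(z,M^\xi)\leqslant C|\chi_*(z)|$. It remains to note that
$d\langle\mu,\xi\rangle=0$ on $M^\xi$.

The pairs $(x,\xi)$ form a compact set, so finitely many such neighborhoods
cover it. For each of the chosen pairs, and each $\theta'\in K\xi\cap\t$, we
take the flat $\langle\tau,\theta'\rangle=\langle\mu(x),\xi\rangle$.

{\it Step 2.} Put $B=\mu(z)$, $\tau=\nu(z)$ and $t_1=1/(\epsilon\Delta)$. We
claim that, for a small $\epsilon$ depending only on $O$, every path
$\chi$ in $\k$ satisfies
\begin{equation}\label{eq:coercive}
q(\chi):=|\chi(0)_*(z)|^2+\int_0^{t_1}(|\dot\chi|^2+|[\chi,B]|^2)dt
\geqslant\epsilon^3\Delta|\chi(0)|^2.
\end{equation}
Assume the contrary, with $|\chi(0)|=1$. Then
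$|\chi(t)-\chi(0)|\leqslant\epsilon$, and the pairs $(z,\chi(t))$ lie in
one of the chosen neighborhoods. Put $\theta(t)=\Pi\chi(t)$. Since $\Pi$ is
smooth and equivariant, $|\dot\theta|\leqslant C|\dot\chi|$ and
$|[\theta,B]|\leqslant C|[\chi,B]|$. Now
$$\tfrac d{dt}\langle B_1,\theta\rangle
=\langle[\theta,B_2],B_3\rangle+\langle B_1,\dot\theta\rangle,$$
and cyclically. Both $[\theta,B_2]$ and $\dot\theta$ lie in $[\k,\theta]$,
and the projection of $B_j$ to this space is $O(|[\theta,B_j]|)$. Together
with \eqref{eq:fix} this gives
$|\langle B(t),\theta(t)\rangle-\langle\mu(x),\xi\rangle|\leqslant Cq$.

Choose $t\in[t_1/2,t_1]$ with $|[\chi,B]|^2\leqslant2q/t_1$. By Lemma
\ref{Lem:Nahm}, $|B(t)-\tau|\leqslant C\epsilon\Delta$. So $\theta=\theta(t)$
satisfies $|[\theta,\tau]|\leqslant C\epsilon\Delta$, and it lies within
$C\epsilon$ of $\t$. Hence $\theta=\Ad(e^\zeta)\theta'$, where
$\theta'\in K\xi\cap\t$ and $\zeta\in[\k,\theta']$ is small. The element
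$\zeta$ is a smooth $T$-equivariant function of $\theta$, so
$|[\zeta,\tau]|\leqslant C|[\theta,\tau]|$. Therefore
$|\langle\tau,\theta-\theta'\rangle|\leqslant C\epsilon\Delta$. Altogether
$|\langle\tau,\theta'\rangle-\langle\mu(x),\xi\rangle|
\leqslant C\epsilon\Delta$, with $C$ independent of $\epsilon$. This
contradicts the definition of $\Delta$.

{\it Step 3.} Applying \eqref{eq:coercive} to a constant $\chi\in\k_z$, we
get $z\in N^\circ$. Let $A_N$ be the operator on $\t$ with
$\langle A_N\theta,\theta\rangle=g_b(\theta_*,\theta_*)$. The horizontal lift
of $\sigma$ has squared length
$\sum_j\langle A_N^{-1}\sigma_j,\sigma_j\rangle$. So we have to bound
$\langle\theta,v\rangle$, where $v=A_N\theta$ is a unit vector.

By \eqref{eq:chi} and \eqref{eq:vert}, $\iota^{-1}\theta_*=\bg_\chi$ for a
real $\chi$ such that
$$\ddot\chi=Q\chi,\qquad\dot\chi(0)=A\chi(0),\qquad
\chi(t)=\theta+(t-b)v+o(1).$$
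The function $|\chi|$ is convex with asymptotic slope 1. Hence its slope
never exceeds 1, and
$\langle\theta,v\rangle-b=\lim(|\chi(t)|-t)\leqslant|\chi(0)|$. Also
$q(\chi)=\langle\dot\chi(t_1),\chi(t_1)\rangle\leqslant|\chi(0)|+t_1$. Now
\eqref{eq:coercive} yields $|\chi(0)|\leqslant C/\Delta$.
\end{proof}

\subsection{Comparison with the complex cross-section}\label{SS:complex}
From now on the action has maximal rank. By analyticity this holds for a
dense open set of complex structures.

For adapted $\tau$ put $m_\tau=\mu_1-\beta_\tau(\mu_\C)$ on
$\psi^{-1}(W\tau_\C)$. The zero set of $m_\tau$ is $\Psi^{-1}(W\tau)$. We have
\begin{equation}\label{eq:mono}
\langle m_\tau(e^{it\xi}x)-m_\tau(x),\xi\rangle\geqslant
\int_0^t|\xi_*(e^{it'\xi}x)|^2dt',\qquad t\geqslant0.
\end{equation}
For regular $\tau_\C$ this follows from \eqref{eq:beta}. The general case
follows by continuity (Lemma \ref{Lem:beta}).

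\begin{Lem}\label{Lem:KN}
Let $m_\tau(x)=0$. Then $G_x$ is the complexification of $K_x$, and every
zero of $m_\tau$ in $\overline{Gx}$ lies in $Kx$.
\end{Lem}
\begin{proof}
If $ke^{i\xi}x=x$, then \eqref{eq:mono} gives $\xi_*(x)=0$. This proves the
first claim. By the Mostow decomposition, a sequence in $Gx$ has the form
$k_le^{it_l\xi_l}x$ with $k_l\in K$, $t_l\geqslant0$ and unit vectors
$\xi_l\perp\k_x$. If $m_\tau$ tends to zero along it, then \eqref{eq:mono}
gives $t_l\to0$.
\end{proof}

A point with infinite stabilizer in $K$ is conjugate to a point of
$M^\theta$ for some integral $\theta\in\t\setminus\{0\}$. On $M^\theta$ the
element $\mu_\C$ commutes with $\theta$, and $\langle\mu,\theta\rangle$ is
locally constant. So $\psi$ maps all such points into the images of
countably many affine hyperplanes of $\t_\C$. We call these hyperplanes,
their $W$-translates and the root hyperplanes {\it exceptional}.

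\begin{Prop}\label{Prop:dense}
$KN^\circ$ is dense in $\widehat M$, and $N^\circ$ is dense in $N$.
\end{Prop}
\begin{proof}
Let $x\in\widehat M$ and $\nu(x)=a\in\t^3$. Choose a complex structure of
maximal rank to which $a$ is adapted. Let $Z$ be a $G_x$-stable complement
to $\g_*x$ in $T_xM$. Linearizing $K_x$ at $x$, we embed a ball of $Z$ into
$M$ holomorphically and $K_x$-equivariantly. Since $G_x=(K_x)_\C$, this
identifies a neighborhood of $Kx$ with a neighborhood of $K/K_x$ in
$G*_{G_x}Z$, as in \cite{Sjamaar}. Let $O$ be a small compact $K$-stable
neighborhood of $Kx$, and let $\pi:O\to Z\quo G_x$ be the natural map. It is
locally constant along $G$-orbits. If $\pi(z)=\pi(x)$, then
$x\in\overline{Gz}$ by the Hilbert--Mumford criterion. So, by Lemma
\ref{Lem:KN}, the only zeros of $m_a$ in $\pi^{-1}(\pi(x))$ are the points
of $Kx$.

Choose $z_l\to x$ with $\psi(z_l)=W\lambda_l$, where $\lambda_l\to a_\C$ and
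$\lambda_l$ lies on no exceptional hyperplane. Put
$\tau_l=(a_1,\lambda_l)$. Let $z_l'$ minimize $|m_{\tau_l}|$ on the compact
set
$$\{z\in O\mid\pi(z)=\pi(z_l),\ \psi(z)=\psi(z_l)\}.$$
By Lemma \ref{Lem:beta}, $m_{\tau_l}(z_l)\to0$. Hence all limit points of
$z_l'$ lie in $Kx$, and $z_l'$ is interior to $O$ for large $l$. Put
$\xi=m_{\tau_l}(z_l')$. Differentiating $|m_{\tau_l}|^2$ along
$e^{it\xi}z_l'$ and using \eqref{eq:mono}, we get $\xi_*(z_l')=0$. The
stabilizer of $z_l'$ in $K$ is finite, so $\xi=0$ and $z_l'\in KN^\circ$.

The second claim follows from the first, since only elements of $N_K(T)$
can move a regular element of $\t^3$ into $\t^3$.
\end{proof}

Let $X_T^\circ\subset X_T$ consist of the points with finite stabilizer in
$G$. Let $N'\subset N^\circ$ consist of the points with regular $\nu_\C$. For
$x\in X_T$ put $\nu'(x)=(\operatorname{pr}_\t\mu_1(x),\mu_\C(x))$.

\begin{Prop}\label{Prop:homeo}
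The relation $z\in Gx$, $\nu(z)=\nu'(x)$ defines a $W$-equivariant
homeomorphism $X_T^\circ/T\cong N'/T$.
\end{Prop}
\begin{proof}
Let $x\in X_T^\circ$ and $\tau=\nu'(x)$. On $Gx$ the map $m_\tau$ is a
K\"ahler moment map. So it is the gradient of a Kempf--Ness function $\Phi$
on $K\backslash G$, which is strictly convex by \eqref{eq:mono}. To prove
that $\Phi$ is proper, we check that
$\langle m_\tau(e^{it\xi}x),\xi\rangle>0$ for $\xi\neq0$ and large $t$.

For $\xi\in\t$ this follows from \eqref{eq:mono}, because
$\beta_\tau(\tau_\C)=\tau_1$. For $\xi\notin\t$ put
$\eta=\Ad(e^{it\xi})\tau_\C$. The function $|\eta|^2$ is convex and
nonconstant in $t$, and has a critical point at $t=0$. So
$|\eta|\to\infty$, and $|[\xi,\eta]|\geqslant|\eta|/C$ for large $t$. By
\eqref{eq:bound}, the Nahm solution corresponding to $\eta$ changes by at
most $C\epsilon|\eta|$ on $[0,\epsilon/|\eta|]$. Fix a small $\epsilon$. On
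this interval either $\chi$ moves by $\epsilon$, or $|[\chi,B]|$ stays
above $|\eta|/2C$. In both cases the right side of \eqref{eq:beta} tends to
infinity with $|\eta|$, and our claim follows.

The minimum of $\Phi$ gives a point $z\in Gx$ with $\nu(z)=\tau$, unique up
to $T$. Conversely, let $z\in N'$ and $\tau=\nu(z)$. By Lemma \ref{Lem:KN},
$G_z$ is finite. The function $\Phi$ has a minimum, so it is proper. The set
$Gz\cap\mu_\C^{-1}(\tau_\C)$ is a single $T_\C$-orbit. On it $\Phi$ has a
unique critical $T$-orbit, which is given by $\nu'=\tau$. Both maps are
continuous, because the minimum point of a proper strictly convex function
depends continuously on the function.
\end{proof}

\begin{Cor}\label{Cor:Weyl}
$N^\circ$ is nonempty, and every complex structure has maximal rank. The
group $W$ permutes the components of $N$ transitively, and $W_M$ is the
stabilizer of a component $N^1$. On $\overline{N^1}$ we have
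$\widehat\psi=W_M\nu_\C$. Finally, $\widehat M=K\overline{N^1}$.
\end{Cor}
\begin{proof}
Proposition \ref{Prop:homeo}, applied in a structure of maximal rank, shows
that $N^\circ\neq\varnothing$. Since $\nu$ is a submersion on $N^\circ$, the
set $N'$ is nonempty in every structure. Hence so is $X_T^\circ$.

The set $X_T\setminus X_T^\circ$ is analytic and nowhere dense. The set
$N\setminus N^\circ$ is a locally finite union of hyperk\"ahler submanifolds
of positive codimension, and $N^\circ\setminus N'$ has codimension 2. So
$\pi_0(X_T)=\pi_0(N)$ as $W$-sets. The remaining claims follow from
Propositions \ref{Prop:dense} and \ref{Prop:homeo}.
\end{proof}

We fix $N^1$. In each complex structure we take for $X_T^1$ the
corresponding component of $X_T$.

\section{The inverse image of a line}\label{S:line}
In Subsection \ref{SS:setting} we introduce a family of metrics on the
inverse image of a punctured three-dimensional ball. Subsection
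\ref{SS:max} contains a maximum principle. It shows that the fiber over the
center lies at a finite distance. In Subsection \ref{SS:Oka} we estimate the
distances to two disjoint parts of that fiber.

\subsection{A family of metrics}\label{SS:setting}
We fix a countable set of flats and call them {\it walls}. It contains the
flats of Proposition \ref{Prop:walls} for an exhaustion of $M$ by compact
sets. It also contains, for every integral $\theta\neq0$, the flats with
normal $\theta$ that meet $\nu(N^\theta)$. A point of $\t^3$ is {\it generic}
if it lies on no wall.

A {\it line} through $a\in\t^3$ is a subset
$\ell=\{a+v\otimes y\mid y\in\R^3\}$, where $v\in\t$ is a unit vector. It is
{\it admissible} at $a$ if $v$ is orthogonal to no normal of a wall and no
point of $\ell\setminus\{a\}$ lies on two walls. For each $a$, almost every
$v$ gives an admissible line. Such a line has only countably many nongeneric
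points.

Fix any $a$ and a line $\ell$ admissible at $a$. Choose $\rho>0$ so that
the points of $\ell$ with $0<|y|\leqslant5\rho$ are regular. Put
$$\Sigma=\{z\in N^1\mid\nu(z)=a+v\otimes y,\ 0<|y|<5\rho\},\qquad
\Sigma^\circ=\Sigma\cap N^\circ,\qquad s=|y|.$$
The subalgebra $v^\perp\subset\t$ acts locally freely on $\Sigma$. So $\Sigma$
is a manifold, and its local quotients by $v^\perp$ are hyperk\"ahler
quotients of $(N,g_b)$. On them $v$ induces a Killing field with moment map
$y$. The zeros of this field correspond to $\Sigma\setminus\Sigma^\circ$. This
set has codimension at least 4, and $dy$ vanishes on it.

Choose $c_1$ such that $c_1/s>c_0/\delta(\nu)$ on $\Sigma$. For $c\geqslant1$
we equip $\Sigma$ with the metric
$$g^{(c)}=c^{-1}g_{c_1/s}+s^{-1}|dy|^2,$$
where $g_{c_1/s}$ denotes $g_b$ with $b=c_1/s$ substituted pointwise. Let $d$
be the distance between $T$-orbits. It decreases as $c$ grows. Let $V$ be the
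squared length of the horizontal lift of a unit vector in $\R^3$, with
$V=\infty$ outside $\Sigma^\circ$. Then
$$U:=sV=1+U_1/c,$$
where $U_1>0$ does not depend on $c$. We shall use two facts.

\begin{itemize}
\item[(F1)] $|\nabla\sqrt s|\leqslant\frac12$, and the map $\Sigma\to M/K$ is
Lipschitz. Since $M$ is complete, a $d$-bounded set is relatively compact in
$M$. Its limit points lie in $\Sigma$ or have $s\in\{0,5\rho\}$.
\item[(F2)] The local quotients of $\Sigma^\circ$ by $T$ are isometric to
$P/X$, where $P$ is hyperk\"ahler and $X$ is a triholomorphic Killing field
with moment map $y$ and $|X|^{-2}=V$.
\end{itemize}
To obtain (F2), apply the deformation \eqref{eq:GH} with
$f=(c+c_1)/s-b$ to the hyperk\"ahler quotient above. Then divide the metric by
$c$ and multiply the Killing field by $c$. The result does not depend on $b$,
up to local isomorphism. So the models $P$ can be glued along a path, and we
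may vary horizontal lifts of paths inside $P$.

\begin{Lem}\label{Lem:geod}
Let $z,z'\in\Sigma^\circ$, $s(z)\leqslant\rho$ and $d(z,z')<2\sqrt\rho$. Then
$Tz$ and $Tz'$ are joined by a minimizing geodesic contained in
$\Sigma^\circ$.
\end{Lem}
\begin{proof}
For small $\epsilon>0$, minimize $\int_0^1(|\dot\gamma|^2+\epsilon/s)dt$ over
paths from $Tz$ to $Tz'$. The infimum is less than $4\rho$, so we may
restrict to paths with $s\leqslant4\rho$. The functional is at least
$2\sqrt\epsilon\int|d\log s|$. Hence a minimizer $\gamma_\epsilon$ exists by
(F1). It is smooth and orthogonal to the orbits. An element of $T$ fixing an
interior point fixes the whole path, since otherwise we would get a broken
minimizer. So $\gamma_\epsilon\subset\Sigma^\circ$.

Lift $\gamma_\epsilon$ horizontally to $P$. The squared speed of the
projection of a path in $P$ is
$|\dot\gamma|^2-g(\dot\gamma,X)^2/|X|^2$. So the second variation along a
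field $Y$ vanishing at the ends gives
$$\int_0^1\frac{(g(\dot Y,X)-g(Y,\dot X))^2}{|X|^2}dt\leqslant
\int_0^1\Big(|\dot Y|^2-R(Y,\dot\gamma,\dot\gamma,Y)
+\frac\epsilon2\Hess(s^{-1})(Y,Y)\Big)dt.$$
Sum this over $Y=\eta(t)w$, where $w$ runs through a parallel orthonormal
frame. Since $P$ is Ricci flat and $1/s$ is harmonic, we get
$$\big\|\eta\,\tfrac d{dt}\log|X|\big\|_{L^2}\leqslant
(1+\sqrt{\dim P})\,\|\dot\eta\|_{L^2}.$$
For $t$ close to $0$ or $1$ the points $\gamma_\epsilon(t)$ lie in a fixed
compact subset of $\Sigma^\circ$. Hence $V$ is bounded on $\gamma_\epsilon$,
uniformly in $\epsilon$. As $V\geqslant1/s$, all the paths lie in one compact
subset of $\Sigma^\circ$. A limit for $\epsilon\to0$ is the required geodesic.
\end{proof}

\subsection{A maximum principle}\label{SS:max}
On $P$ put $L=L_{VX}$. By Lemma \ref{Lem:comp}, $LV\leqslant0$, and $L$ acts
on functions of $y$ as the Euclidean Laplacian. For a continuous
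$T$-invariant function $f$ on $\Sigma^\circ$ we write $Lf\geqslant0$ at $z$ if,
on $P$, it has a smooth minorant $\tilde f$ touching it at a lift of $z$, with
$L\tilde f\geqslant0$ there. We call $f$ {\it subharmonic} if, on each compact
subset of $\Sigma^\circ\cap\{s<\rho\}$, it is a uniform limit of continuous
functions having this property at all interior points.

\begin{Lem}\label{Lem:max}
Let $f$ be continuous and subharmonic on $\{s\leqslant\rho\}$, with
$sf\leqslant2$. Let $z_0\in\Sigma^\circ$, $s(z_0)<\rho'\leqslant\rho$ and
$\Lambda,R>0$. Put $r=d(z_0,\cdot)$ and
$$H=\frac s{\rho'}+\frac U\Lambda+\frac{r^2}{R^2}
+\frac{100\Lambda\sqrt s}R.$$
If $(2H-sf)(z_0)<m<0$, then $s$ takes arbitrarily small values on the set
$$Z=\{s\leqslant\rho',\ 2H-sf\leqslant m\}.$$
On $Z$ we have $r<R$.
\end{Lem}
\begin{proof}
On $Z$ we have $H<1$. So $s<\rho'$, $1\leqslant U<\Lambda$, $r<R$ and
$\sqrt s<R$. Suppose that $\inf_Zs>0$. By (F1), $Z$ is a compact subset of
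$\Sigma^\circ$. After approximating $f$, we may assume that $2H-sf$ has a local
minimum at a point $z\in Z$ where $Lf\geqslant0$.

Put $\LL h=sL(h/s)$. This operator differs from $L$ by a first order term. We
have
$$\LL s=0,\qquad\LL U\leqslant0,\qquad\LL(sf)\geqslant0,\qquad
\LL\sqrt s=-\tfrac14s^{-3/2}.$$
By (F1), closed balls about $Tz$ of radius less than $2\sqrt{s(z)}$ are compact.
So there is a minimizing geodesic of length $\min(r(z),\sqrt{s(z)})$ from $z$ to
a point $z'$ with $r(z)=r(z')+d(z,z')$. It either ends on $Tz_0$ or can be
chosen inside a longer minimizing geodesic. So it lies in $\Sigma^\circ$, by
the stabilizer argument in Lemma \ref{Lem:geod}.

Lemma \ref{Lem:comp} gives a touching majorant $\E$ of $d(z',\cdot)^2$ with
$L\E=8V$. Then $h=(r(z')+\sqrt\E)^2$ is a touching majorant of $r^2$. It
satisfies $Lh\leqslant8V(1+r/\sqrt s)$ and $\Gamma_{VX}h\leqslant4r^2V$. Hence
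$$\LL h\leqslant s^{-3/2}(8U\sqrt s+8Ur+4r\sqrt U)
\leqslant20\Lambda Rs^{-3/2}.$$
So $2H-sf$ has a smooth majorant with a local minimum at $z$ on which $\LL$ is
negative. This is absurd.
\end{proof}

\begin{Prop}\label{Prop:Koebe}
Let $z\in\Sigma^\circ$ and $4s(z)\leqslant\rho$. There are points
$z_l\in\Sigma$ with $s(z_l)\to0$ and $d(z,z_l)<1600\,U(z)\sqrt{s(z)}$. A
subsequence converges to a point of $\overline{N^1}\cap\nu^{-1}(a)$.
\end{Prop}
\begin{proof}
Apply Lemma \ref{Lem:max} with $z_0=z$, $f=2/s$, $\rho'=4s(z)$,
$\Lambda=4U(z)$ and $R=400\Lambda\sqrt{s(z)}$. Here $H(z)=3/4$. The last claim
follows from (F1).
\end{proof}

\subsection{Distances to two parts of a fiber}\label{SS:Oka}
Let $F_1,F_2\subset M$ be disjoint nonempty closed $K$-stable sets whose union
contains $\overline{N^1}\cap\nu^{-1}(a)$. Let $O_i\subset\Sigma$ consist of the
points that are strictly closer, in $M$, to $F_i$ than to the other set. Put
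$$d_i(z)=\lim_{\epsilon\to0}d\big(z,O_i\cap\{s<\epsilon\}\big)\in(0,\infty].$$
By (F1), $d_i\geqslant2\sqrt s$ and $\sqrt c\,d_i\geqslant\dist_M(\cdot,F_i)$.

\begin{Prop}\label{Prop:Oka}
For every $c\geqslant1$, at all points of $\Sigma^\circ$ with $s<\rho$,
\begin{equation}\label{eq:Oka}
\frac4{d_1^2}+\frac4{d_2^2}\leqslant\frac1s+\frac2\rho.
\end{equation}
\end{Prop}
\begin{proof}
{\it Step 1.} We prove that $G_i=\max(4/d_i^2,1/\rho)$ is subharmonic. Put
$$f_\lambda(z)=\inf_{z'\in O_i}\big(d(z,z')^2+\lambda s(z')\big).$$
As $\lambda\to\infty$, the continuous functions $\max(4/f_\lambda,1/\rho)$
decrease to $G_i$, uniformly on compact sets. So let $z$ range over a compact
subset of $\Sigma^\circ\cap\{s<\rho\}$. It is enough to show that, for large
$\lambda$, we have $L(1/f_\lambda)\geqslant0$ wherever $f_\lambda(z)<4\rho$.

The almost minimizing points $z'$ have $d(z,z')<2\sqrt\rho$ and
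$s(z')<4\rho/\lambda$. By (F1), for large $\lambda$ they lie close to a compact
part of $F_i$. So they stay at a definite distance from $\Sigma\setminus O_i$
and from $Tz$. Move $z'$ by a small distance $t$ along an almost shortest path
to $z$. The term $d^2$ decreases by $2dt-t^2$, up to an arbitrarily small error.
The term $\lambda s$ increases by at most $\lambda(t\sqrt{s(z')}+t^2/4)$. Hence
$s$ cannot tend to zero along a minimizing sequence, and a minimizer
$z'\in O_i$ exists. The same move shows that $ds\neq0$ at $z'$, so
$z'\in\Sigma^\circ$.

Take the geodesic from $z$ to $Tz'$ given by Lemma \ref{Lem:geod}, and lift it
to a geodesic $\gamma$ in $P$. Minimality gives
$2\dot\gamma(1)=-\lambda\nabla s$. Put $d=d(z,z')$, $f=f_\lambda(z)$ and
$\kappa=d^2/f$. Extend a vector $w$ at $\gamma(0)$ to a parallel field. Let $w'$
be its projection to $\HH\dot\gamma$, and put $Y(t)=w-t\kappa w'$. Define
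$h(\exp w)$ as the energy of $\exp Y$ plus $\lambda s(\exp Y(1))$. Then $h$ is
a smooth touching majorant of $f_\lambda$.

By Lemma \ref{Lem:comp}, $L_{Y(1)}s=2s^{-1}\Gamma_{Y(1)}s$. Using both parts
of that lemma, we get
$$\Gamma_wh=4d^2|w'|^2,\qquad
L_wh=8\kappa^2|w'|^2+\frac{8d^2(1-\kappa)^2|w'|^2}{\lambda s(z')}
=8\kappa|w'|^2.$$
Therefore $L_w(1/h)=-f^{-2}L_wh+2f^{-3}\Gamma_wh=0$, as required.

{\it Step 2.} Put $G=G_1+G_2$. We have $sG_i\leqslant1$ for $s\leqslant\rho$.
Suppose that $sG>1+2s/\rho$ at a point $z_0\in\Sigma^\circ$ with
$s(z_0)<\rho$. Take $\rho'=\rho$, then $\Lambda$ large, and then $R$ large, so
that $(2H-sG)(z_0)<m<-1$ for some $m$. Lemma \ref{Lem:max} gives a bounded
sequence along which $s\to0$ and $sG\geqslant-m>1$.

We may assume that this sequence converges in $M$ to a point of, say, $F_1$.
Then $d_2$ is bounded away from zero along it. So $sG_2\to0$ and
$\limsup sG\leqslant1$, a contradiction.
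\end{proof}

\section{Proofs of the main results}\label{S:proof}
In Subsection \ref{SS:generic} we prove that the generic fibers of
$\nu:N^1\to\t^3$ are nonempty and connected. Subsection \ref{SS:main} deduces
Theorem \ref{Thm:main}, and Subsection \ref{SS:cors} deduces the corollaries.

\subsection{Generic fibers}\label{SS:generic}
In this subsection all inverse images are taken in $N^1$.

\begin{Lem}\label{Lem:line}
Let $a$ be generic and let $\ell$ be admissible at $a$. Then the map
$\pi_0(\nu^{-1}(a))\to\pi_0(\nu^{-1}(\ell))$ is bijective.
\end{Lem}
\begin{proof}
Note that $\nu^{-1}(\ell)$ is a manifold and that $\ell$ is admissible at each
of its points. We first prove two local statements, with $\kappa=10^{-8}$.

(i) {\it A point $z\in\Sigma^\circ$ with $4s(z)\leqslant\rho$ can be joined to
$\nu^{-1}(a)$ inside $\{s\leqslant s(z)/\kappa\}$.} Choose $c$ with
$U(z)\leqslant2$, and apply Proposition \ref{Prop:Koebe} and (F1).

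(ii) {\it Distinct components of $\nu^{-1}(a)$ cannot be joined inside
$\{s<\kappa\rho\}$.} Suppose there is such a path. We may assume that its
interior lies in $\Sigma^\circ$. Let $F_1$ be the $K$-saturation of the
component where it starts, and $F_2$ that of the union of the other components.
They are disjoint because $K_a=T$.

The function $U_1$ is bounded near each point of $\nu^{-1}(a)$, by assertion 3
of Proposition \ref{Prop:N}. So we can choose $c$ with $U\leqslant2$ along the
path. We have $d_1<d_2$ near its beginning and $d_1>d_2$ near its end. By
Proposition \ref{Prop:Koebe}, at some point of the path
$d_1=d_2\leqslant3200\sqrt{\kappa\rho}$.

Hence there is a sequence in $\Sigma$ that converges to a point of
$F_1\cap\nu^{-1}(a)$ and has $d_2\leqslant6401\sqrt{\kappa\rho}<\sqrt\rho$. Fix
a term $z$ so close to the limit that the radial segment from $y(z)$ to $0$
lifts horizontally to a path from $z$ to $F_1$. Now let $c\to\infty$. Then
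$d_1(z)\to2\sqrt{s(z)}$, while $d_2(z)$ stays below $\sqrt\rho$. This
contradicts \eqref{eq:Oka}, and (ii) is proved.

Let $\Omega$ be a sufficiently small open ball in the regular part of $\ell$,
and let $a'\in\Omega$ be generic. By (ii), the map
$\pi_0(\nu^{-1}(a'))\to\pi_0(\nu^{-1}(\Omega))$ is injective. Applying (i) along
a fine chain of generic points, we see that it is surjective. So the sets
$\pi_0(\nu^{-1}(\Omega))$ define a covering of the regular part of $\ell$, and
the components of this covering are those of $\nu^{-1}(\ell)$. The base is
$\R^3$ minus a finite set, so the covering is trivial.
\end{proof}

\begin{Prop}\label{Prop:generic}
For generic $a$ the fiber $\nu^{-1}(a)\subset N^1$ is nonempty and connected.
\end{Prop}
\begin{proof}
Choose a basis $v_1,\dots,v_r$ of $\t$ that gives lines admissible at $a$. To
$\tau=a+\sum_jv_j\otimes y_j$ assign the points
$\tau^k=a+\sum_{j\leqslant k}v_j\otimes y_j$ and the lines
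$\tau^k+v_k\otimes\R^3$. Call $\tau$ {\it good} if all these points are generic
and all these lines are admissible at them. The point $a$ is good. Each of the
countably many possible failures is an equation $\sum_jt_jy_j=y$, with
$t_j\in\R$ and $y\in\R^3$, which is not satisfied by $a$. So the points that are
not good form a countable union of affine subspaces of codimension 3.

The set $N^1\cap N^\circ$ is a nonempty connected manifold, and $\nu$ is a
submersion on it. Hence its points with good values form a nonempty path
connected set.

Let $z$ be such a point. Applying Lemma \ref{Lem:line} $r$ times, we join $z$ to
$\nu^{-1}(a)$ by a path in $N^\circ$ that lies successively over the $r$ lines.
The component of $\nu^{-1}(a)$ that we reach depends only on $z$. Small
perturbations of the projected path can be lifted, so this component is locally
constant in $z$. Hence it is constant. For $z\in\nu^{-1}(a)$ it is the component
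containing $z$.
\end{proof}

\subsection{Proof of Theorem \ref{Thm:main}}\label{SS:main}
The claims about complex structures are contained in Corollary \ref{Cor:Weyl}.
For $x\in\overline{N^1}$ and $k\in K$ put $\widehat\Psi(kx)=W_M\nu(x)$.

Let us check that this is well defined. Suppose that
$x,kx\in\overline{N^1}$. Then $\nu(kx)\in W\nu(x)$. Choose a complex structure
for which $\tau\mapsto\tau_\C$ is injective on the finite set $W\nu(x)$. Since
$\widehat\psi(kx)=\widehat\psi(x)$, we get $\nu(kx)\in W_M\nu(x)$. The map
$\widehat\Psi$ is continuous because $K\times\overline{N^1}\to\widehat M$ is
closed and surjective.

\begin{proof}[Proof of (a)]
Let $a\in\t^3$, and choose a line admissible at $a$. By Proposition
\ref{Prop:generic}, $\Sigma^\circ$ has points with $4s\leqslant\rho$. By
Proposition \ref{Prop:Koebe}, $a\in\nu(\overline{N^1})$.
\end{proof}

\begin{proof}[Proof of (c)]
Let $x\in\overline{N^1}$, $a=\nu(x)$, and let $O$ be a compact $K$-stable
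neighborhood of $x$. It is enough to show that $\nu(O\cap\overline{N^1})$ is a
neighborhood of $a$. We use the finite set of walls given by Proposition
\ref{Prop:walls} for a member of our exhaustion containing $O$.

Take $z\in N^1$ close to $x$ and $\tau$ close to $a$, with $\nu(z)$ and $\tau$
off these walls. Join $\nu(z)$ to $\tau$ by two segments that miss the walls,
make a definite angle with each of them, and have length $O(|\tau-\nu(z)|)$.
The integral of $\Delta^{-1/2}$ along this path is $O(|\tau-\nu(z)|^{1/2})$.

Apply Propositions \ref{Prop:N} and \ref{Prop:walls} with $b=2c_0/\delta$. As
long as the horizontal lift starting at $z$ stays in $O$, its length in $M/K$
obeys the same bound. So the lift never leaves $O$, and it exists over the whole
path. Thus the compact set $\nu(O\cap\overline{N^1})$ contains a dense subset of
a neighborhood of $a$, and hence that neighborhood.
\end{proof}

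\begin{proof}[Proof of (b)]
The fiber over $W_Ma$ is $K(\overline{N^1}\cap\nu^{-1}(a))$. Suppose that it is
the disjoint union of nonempty closed sets $F_1,F_2$. They are $K$-stable, so
there are points $x_i\in F_i\cap\overline{N^1}\cap\nu^{-1}(a)$.

Choose a line admissible at $a$. In it choose an open ray from $a$ that consists
of generic points. Fix $z\in\Sigma$ over this ray with $s(z)<\rho/2$.

By the proof of (c), there are points $z_i\in\Sigma$ over the ray that are
arbitrarily close to $Kx_i$ and have arbitrarily small $s$. Near $Kx_i$ we have
$\Delta\geqslant s/C$ for small $s$. So $U_1$ is bounded there, by Proposition
\ref{Prop:walls}. It follows that the horizontal lift from $z_i$ along the ray
towards $a$ has length at most $C\sqrt{s(z_i)}$, stays near $Kx_i$, and
converges in $M/K$ to a point of $F_i/K$.

Over the open ray, $\nu$ is a submersion with nonempty connected fibers, by
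Proposition \ref{Prop:generic}. Alternating local lifts with paths inside fibers,
we join $z$ to $z_i$. Thus for $i=1,2$ there is a path of finite
$g^{(1)}$-length from $z$ to $F_i$ along which $y$ moves monotonically on the
ray. As $c\to\infty$, its $g^{(c)}$-length tends to $2\sqrt{s(z)}$. So
\eqref{eq:Oka} gives $2/s(z)\leqslant1/s(z)+2/\rho$. This contradicts the choice
of $z$.
\end{proof}

\subsection{Proofs of the corollaries}\label{SS:cors}
\begin{proof}[Proof of Corollary \ref{Cor:complex}]
Surjectivity follows from (a) and Corollary \ref{Cor:Weyl}. Let
$\lambda\in\t_\C$ lie on no exceptional hyperplane. By (a) and (b),
$N^1\cap\nu_\C^{-1}(\lambda)$ submerses onto $\t$ with connected fibers. So it is
connected.

The $T$-orbits are isotropic for $\omega_1$, so a point of $X_T$ with finite
stabilizer in $T$ lies in $X_T^\circ$. Thus Proposition \ref{Prop:homeo} shows
that $X_T^1\cap\mu_\C^{-1}(\lambda)$ is connected. Its $G$-saturation is the
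fiber of $\widehat\psi$ over $W_M\lambda$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{Cor:affine}]
We use the Hamiltonian Luna--Richardson theorem \cite[Subsection 3.1]{L2}. It
provides a connected reductive subgroup $L_0\subset G$ and a component $X_0$ of
$X^{L_0}$ with the following properties. The group $G_0=N_G(L_0,X_0)/L_0$ acts on
$X_0$ with finite general stabilizer. Moreover, $X_0\quo G_0\cong X\quo G$, and
this isomorphism identifies $\widehat\psi_{G_0,X_0}\quo G_0$ with
$\widehat\psi_{G,X}\quo G$.

After a conjugation, $L_0$ is the complexification of $L_0\cap K$. Then $X_0$ is
a complete hyperk\"ahler submanifold, and a compact form of $G_0^\circ$ acts on
it with maximal rank. By Corollary \ref{Cor:complex},
$\widehat\psi_{G_0^\circ,X_0}$ is surjective and its general fibers are
connected.

The group $G_0$ permutes transitively those fibers that lie over a given point of
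$\a_{G,X}/W_{G,X}$. So $\widehat\psi_{G,X}\quo G$ is also surjective with
connected general fibers. Let $C_{G,X}$ be the spectrum of the integral closure
in question. The finite morphism $C_{G,X}\to\a_{G,X}/W_{G,X}$ is then birational.
Its target is normal, so it is an isomorphism.
\end{proof}

\section{Some open problems}\label{S:open}
We have not been able to remove the assumption of maximal rank from Theorem
\ref{Thm:main}. Without it $N$ may be empty. This happens for $Sp(1)$ acting on
$\HH$, where $\widehat M=\{0\}$.

\begin{Conj}
For every complete connected tri-Hamiltonian $K$-manifold, $\Psi$ lifts to an
open surjection with connected fibers $\widehat M\to(\tau_0+\a^3)/W_M$. Here
$\tau_0\in\t^3$, $\a\subset\t$ is a subspace, and $W_M$ is the little Weyl group
for a general complex structure.
\end{Conj}

Theorem \ref{Thm:main} concerns the reductions of $M$, and so it does not see the
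unstable parts of the fibers of $\widehat\psi$. We do not know whether all fibers
of $\widehat\psi$ are connected, nor whether the varieties of Corollary
\ref{Cor:affine} have the property (Irr) of \cite{L2}. We also do not know
whether all generic reductions of $M$ are homeomorphic.

\section{Notation and conventions}\label{S:notation}
Lie algebras are denoted by German letters. We identify $\k$ with $\k^*$ by an
invariant inner product $\langle\cdot,\cdot\rangle$. The letter $C$ denotes
positive constants that may change from line to line.

\medskip\noindent
\begin{tabular}{p{2.6cm}p{12cm}}
$B_\C$ & the element $B_2+iB_3$ attached to a triple $B$.\\
$G*_HZ$ & the homogeneous bundle over $G/H$ with fiber $Z$.\\
$K_x,\ \k_x$ & the stabilizer of $x$ and its Lie algebra.\\
$\xi_*,\ M^\xi$ & the velocity field of $\xi$ and its zero set.\\
$\Ss,\ \Ss_\tau$ & the initial values of global solutions of \eqref{eq:Nahm},
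and those with limit in $K\tau$.\\
$\nu$ & the limit of the solution with initial value $\mu$.\\
$N,\ N^\circ,\ N^1$ & the cross-section, its locally free part, and the chosen
component.\\
$\delta(\tau)$ & the minimum of $1$ and all $|\alpha(\tau)|$.\\
$\psi,\ \widehat\psi$ & the complex invariant moment map and its lift to
$\t_\C/W_M$.\\
$\Psi,\ \widehat\Psi$ & the hyperk\"ahler invariant moment map and its lift to
$\t^3/W_M$.
\end{tabular}

\end{document}
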